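\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\it #2}\par\medskip}
\newtheorem{thm}{}[section]

\title{Digraph minors beyond tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Seymour proved that semi-complete digraphs are well-quasi-ordered by the minor relation in which strongly-connected subdigraphs may be contracted. We find all hereditary classes $\mathcal F$ of graphs such that the simple digraphs with underlying graph in $\mathcal F$ are well-quasi-ordered by this relation. They include the complete multipartite graphs and, for each $s$, the graphs whose complement has no $K_{s,s}$ subgraph. For all these classes, the digraphs are also well-quasi-ordered by butterfly minors.
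\end{abstract}

\section{Introduction}

There are several competing definitions of a minor of a digraph. Following Kim and Seymour~\cite{KS}, we call $H$ a {\em minor} of $G$ if $H$ can be produced from $G$ by deleting vertices and edges and contracting strongly-connected subdigraphs. For {\em butterfly minors}~\cite{JRST}, one instead contracts an edge that is the only edge leaving its tail or the only edge entering its head. Neither relation well-quasi-orders all digraphs. Kim and Seymour showed that the first does well-quasi-order the digraphs whose underlying graph is complete, and that this fails for underlying graphs of stability number two. In this paper we determine exactly how far the hypothesis of completeness can be relaxed.

We begin with some definitions. Graphs and digraphs are finite and simple, but a digraph may contain both $uv$ and $vu$; such a pair is a {\em digon}. Undirected terms (adjacent, connected, block, induced path) applied to a digraph refer to its underlying graph. We write $G|X$ for the subgraph or subdigraph induced on $X$. A class of graphs is {\em hereditary} if it is closed under taking induced subgraphs. For a class $\mathcal F$ of graphs, $\mathcal D(\mathcal F)$ is the class of all digraphs with underlying graph in $\mathcal F$. A quasi-order is a {\em well-quasi-order} or {\em wqo} if every infinite sequence $q_1,q_2,\ldots$ has $q_i\le q_j$ for some $i<j$.

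Our positive results hold for a relation finer than both kinds of minor. A {\em model} of $H$ in $G$ assigns to each $v\in V(H)$ a set $\phi(v)\subseteq V(G)$ and a {\em center} $c(v)\in\phi(v)$, such that:
\begin{itemize}
\item the sets $\phi(v)$ are pairwise disjoint, and each $G|\phi(v)$ is strongly-connected; and
\item for each edge $uv$ of $H$, some edge of $G$ has tail in $\phi(u)$ and head $c(v)$.
\end{itemize}
If there is a model, $H$ is a {\em centered minor} of $G$. Models compose, so this is a quasi-order. A centered minor is clearly a minor. It is also a butterfly minor: keep a spanning out-arborescence of each $G|\phi(v)$ rooted at $c(v)$, and one edge for each edge of $H$. Then each arborescence edge is the only edge entering its head, and we can contract them in turn.

A {\em $t$-ladder} in a graph is a sequence of edges $a_1b_1,\ldots,a_tb_t$, called {\em rungs}, such that $a_i$ is not adjacent to $b_j$ whenever $i<j$. We allow $a_i=b_j$ for $i\ne j$. The $a_i$ are necessarily distinct, and so are the $b_j$. (The maximum length of a ladder is the Grundy total domination number of~\cite{BHR}, and ladders are a complementary form of the semi-ladders of~\cite{FPST}.) Our first result is the following.

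\begin{thm}\label{main1}
For every $t\ge1$, the digraphs with no $t$-ladder form a wqo under centered minor containment, and hence under both minor and butterfly minor containment.
\end{thm}

Complete multipartite graphs have no $3$-ladder, so the case $t=3$ contains the theorem of~\cite{KS} and extends it to all semi-complete multipartite digraphs. If there is an edge between every two disjoint sets of $s$ vertices, then there is no $3s$-ladder. So \ref{main1} also covers the digraphs in which each vertex has a bounded number of non-neighbors.

It turns out that every other well-quasi-ordered class $\mathcal D(\mathcal F)$ is built from these by adding a few vertices and gluing at cut-vertices. Let $\mathcal G(t,0)$ be the class of graphs with no $t$-ladder. Let $\mathcal G(t,d+1)$ be the class of graphs $G$ having a set $Z$ of at most $t$ vertices such that every block of $G\setminus Z$ is in $\mathcal G(t,d)$. These classes are hereditary, and increase with $t$ and with $d$. (The recursion is like that for the block version of tree-depth in~\cite{HJMSW}.) Here is the main theorem.

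\begin{thm}\label{main2}
For every hereditary class $\mathcal F$ of graphs, the following are equivalent:
\begin{enumerate}
\item $\mathcal D(\mathcal F)$ is a wqo under minor containment.
\item $\mathcal D(\mathcal F)$ is a wqo under centered minor containment.
\item There exists $t$ such that every member of $\mathcal F$ belongs to $\mathcal G(t,t)$ and has no induced path with $t$ vertices.
\end{enumerate}
\end{thm}

For two natural kinds of class the answer is simpler.

\begin{thm}\label{main3}
Let $\mathcal F$ be a hereditary class of graphs, and order $\mathcal D(\mathcal F)$ by minor containment.
\begin{itemize}
\item If $\mathcal F$ is closed under adding a vertex adjacent to all others, then $\mathcal D(\mathcal F)$ is a wqo if and only if for some $t$, no member of $\mathcal F$ has a $t$-ladder.
\item If $\mathcal F$ is closed under adding edges, then $\mathcal D(\mathcal F)$ is a wqo if and only if for some $s$, every member of $\mathcal F$ has an edge between every two disjoint sets of $s$ vertices.
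\end{itemize}
\end{thm}

Barbero, Paul and Pilipczuk~\cite{BPP} proved that semi-complete digraphs are a wqo under strong immersion. They quote the Kim--Seymour theorem as a result on butterfly minors; but \cite{KS} treats the other relation, and we know of no published proof for butterfly minors, even for tournaments. Chudnovsky, Muzi, Oum, Seymour and Wollan proved that digraphs with no long alternating path are a wqo under butterfly minors (see~\cite{LM}). That hypothesis excludes large tournaments.

The overall plan of our positive proof comes from~\cite{KS}: bound the path-width, take a linked path-decomposition, and cut it into pieces that can be contracted away. For semi-complete digraphs the first step is a theorem of Fradkin and Seymour~\cite{FS}, which Kitsunai, Kobayashi and Tamaki~\cite{KKT} extended to digraphs in which each vertex has boundedly many non-neighbors. We give a different argument in section 2, valid for all digraphs with no long ladder. Section 3 carries out the other two steps.

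The main new difficulty is that a path-decomposition no longer determines the edges between distant vertices. Section 4 deals with this, by a version of Higman's theorem for sequences that carry a graph. In section 5 we prove \ref{main1} and the positive part of \ref{main2}. Section 6 gives two families of counter-examples, and section 7 shows that every hereditary class avoiding both has the structure in \ref{main2}.

\section{Bounding the path-width}

A {\em path-decomposition} of a digraph $G$ is a sequence $(W_0,\ldots,W_r)$ of sets, called {\em bags}, with union $V(G)$, such that:
\begin{itemize}
\item the bags containing any given vertex are consecutive; and
\item for each edge $uv$, there exist $i\le j$ with $v\in W_i$ and $u\in W_j$.
\end{itemize}
For $X\subseteq V(G)$, let $N^+(X)$ be the set of vertices outside $X$ with an in-neighbor in $X$. Define $N^-(X)$ similarly, and let $N^-[X]=X\cup N^-(X)$.

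We say $A$ is {\em complete to} $B$ if $ab\in E(G)$ for all $a\in A$ and $b\in B$. An {\em $n$-knot} is a pair $(A,B)$ of disjoint sets of size $n$, such that $A$ is complete to $B$ and there are $n$ disjoint directed paths from $B$ to $A$. Reversing all edges preserves the existence of an $n$-knot. Knots play the role of the $k$-triples in~\cite{FS,KS}.

\begin{thm}\label{knot}
A digraph with an $n$-knot contains every $n$-vertex digraph as a centered minor.
\end{thm}
\Proof Let the $i$th path run from $b_i$ to $a_i$. Its vertex set induces a strongly-connected subdigraph, because $a_ib_i$ is an edge. Take $b_i$ as its center. Since $a_ib_j$ is an edge for all $i,j$, this proves \ref{knot}.~\bbox

\begin{thm}\label{ramsey}
For all $t,s$ there exists $\rho(s)$ with the following property. If $u_iw_i$ $(1\le i\le\rho(s))$ are disjoint edges of a graph with no $t$-ladder, then there is a set $I$ of $s$ indices such that $u_i$ is adjacent to $w_j$ for all $i,j\in I$.
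\end{thm}
\Proof Color each pair $i<j$ according to which of $u_iw_j$ and $u_jw_i$ are edges. By Ramsey's theorem we may find a monochromatic set of size $\max(s,t)$. If either edge were missing in its color, we would have a $t$-ladder. This proves \ref{ramsey}.~\bbox

\begin{thm}\label{boundary}
For all $t,n,k$ there exists $g(k)$ with the following property. Let $G$ have no $t$-ladder and no $n$-knot, and let $W\subseteq V(G)$. If each vertex of $W$ has at most $k$ out-neighbors outside $W$, then $|N^+(W)|\le g(k)$. The same holds for in-neighbors and $N^-(W)$.
\end{thm}
\Proof Let $s=2n(2k+1)$ and $g(k)=k\rho(s)$, and suppose that $|N^+(W)|>g(k)$. Choose an in-neighbor in $W$ for each vertex of $N^+(W)$. No vertex is chosen more than $k$ times, so there are $\rho(s)$ disjoint edges $u_iw_i$ with $u_i\in W$ and $w_i\notin W$. Take $I$ as in \ref{ramsey}.

Form a digraph on $I$, with an edge $ij$ when $i\ne j$ and $u_iw_j\in E(G)$. Its out-degrees are at most $k$, so it is $(2k+1)$-colorable and has a stable set of size $2n$, say $\{1,\ldots,2n\}$. Then $w_ju_i\in E(G)$ for all distinct $i,j\le 2n$. The directed paths with vertices $u_i,w_i,u_{n+i},w_{n+i}$ show that $(\{w_{n+1},\ldots,w_{2n}\},\{u_1,\ldots,u_n\})$ is an $n$-knot, a contradiction. The second statement follows by reversing all edges. This proves \ref{boundary}.~\bbox

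\begin{thm}\label{width}
For all $t,n$ there exists $k$ such that every digraph with no $t$-ladder and no $n$-knot has a path-decomposition with all bags of size at most $k$.
\end{thm}
\Proof Let $G$ be such a digraph, and let $\mathcal R$ be the set of all $R\subseteq V(G)$ with $|N^-(R)|<n$. Write $u\preceq v$ if every $R\in\mathcal R$ with $u\in N^-[R]$ also satisfies $v\in N^-[R]$. This is a quasi-order on $V(G)$.

\claim{1}{If $U\subseteq V(G)$ is closed downwards under $\preceq$, then $|N^+(U)|\le g(g(n))$.}

Let $v\in U$, and let $R_v$ be the union of all $R\in\mathcal R$ with $v\notin N^-[R]$. Each vertex of $R_v$ has fewer than $n$ in-neighbors outside $R_v$, so $|N^-(R_v)|\le g(n)$ by \ref{boundary}. The set $V(G)\setminus N^-[R_v]$ equals $\{u:u\preceq v\}$, and so is included in $U$. Moreover $v$ has no out-neighbor in $R_v$. Thus every out-neighbor of $v$ outside $U$ lies in $N^-(R_v)$. A second application of \ref{boundary} proves (1).

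\claim{2}{Each equivalence class $X$ of $\preceq$ has a subset, of size bounded in terms of $t,n$, that meets every edge of $G|X$.}

If $G|X$ has a sufficiently large matching, then by \ref{ramsey} and the bipartite Ramsey theorem there are disjoint $A,B\subseteq X$ of size $n$ with $A$ complete to $B$. Since $(A,B)$ is not a knot, Menger's theorem gives a set $S$ with $|S|<n$ meeting every directed path from $B$ to $A$. Let $R$ be the set of vertices that can reach $A\setminus S$ in $G\setminus S$. Then $N^-(R)\subseteq S$, so $R\in\mathcal R$. For $a\in A\setminus S$ and $b\in B\setminus S$ we have $a\in R$ and $b\notin N^-[R]$, contrary to $a\preceq b$. So the vertex set of a maximal matching of $G|X$ has bounded size. This proves (2).

\medskip
List the equivalence classes as $X_1,\ldots,X_m$ so that each $U_i=X_1\cup\cdots\cup X_i$ is closed downwards, and let $U_0=\emptyset$. Let $Y_i\subseteq X_i$ be as in (2). For $i=1,\ldots,m$ in turn, write down the bags
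$$\{x\}\cup Y_i\cup N^+(U_{i-1})\cup N^+(U_i)\qquad(x\in X_i)$$
in any order. They have bounded size, and the bags containing a given vertex are consecutive. Let $uv$ be an edge with $u\in X_i$ and $v\in X_j$. If $i\le j$ then some bag contains $u$ and $v$, and if $i>j$ then some bag containing $v$ precedes one containing $u$. This proves \ref{width}.~\bbox

\section{Linked path-decompositions and parsings}

Let $(W_0,\ldots,W_r)$ be a path-decomposition of $G$. An interval $[h,j]$ with $0\le h\le j\le r$ is a {\em segment of level $m$} if $|W_h|=|W_j|=m$ and $|W_i|\ge m$ for $h\le i\le j$. The path-decomposition is {\em linked} if:
\begin{itemize}
\item $W_0=W_r=\emptyset$, and consecutive bags differ by exactly one vertex; and
\item for each segment $[h,j]$ of level $m$, there are $m$ disjoint directed paths from $W_h$ to $W_j$ in $G|(W_h\cup\cdots\cup W_j)$.
\end{itemize}
Linked path-decompositions were constructed for semi-complete digraphs in~\cite{KS}, and for all digraphs by Erde~\cite{Erde}. We include their uncrossing argument in the form we need. A {\em separation} is a pair $(C,D)$ with $C\cup D=V(G)$ and no edge from $C\setminus D$ to $D\setminus C$; its {\em order} is $|C\cap D|$.

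\begin{thm}\label{linked}
If $G$ has a path-decomposition with bags of size at most $k$, then it has a linked one with bags of size at most $k$.
\end{thm}
\Proof By inserting bags and removing repetitions we can satisfy the first condition, and then $r=2|V(G)|$. Subject to this and the bound $k$, choose $\sum|W_i|$ minimum.

Let $C_i=W_0\cup\cdots\cup W_i$ and $D_i=W_i\cup\cdots\cup W_r$. Then $\sigma_i=(C_i,D_i)$ is a separation with $C_i\cap D_i=W_i$. These separations form a chain from $(\emptyset,V(G))$ to $(V(G),\emptyset)$, in which each move adds one vertex to the first set or removes one from the second. Conversely, every such chain gives a path-decomposition satisfying the first condition.

Suppose that a segment $[h,j]$ of level $m$ violates the second condition. By Menger's theorem, $G|(D_h\cap C_j)$ has a separation $(C',D')$ of order less than $m$ with $W_h\subseteq C'$ and $W_j\subseteq D'$. Then $(C_h\cup C',D'\cup D_j)$ is a separation of $G$ of the same order. Thus there is a separation $\sigma=(C,D)$ of order less than $m$ with $C_h\subseteq C\subseteq C_j$ and $D_j\subseteq D\subseteq D_h$. Choose one of minimum order.

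For $h\le i\le j$, both $\sigma_i'=(C_i\cap C,D_i\cup D)$ and $\sigma_i''=(C_i\cup C,D_i\cap D)$ are separations satisfying the same inclusions. Their orders sum to $|W_i|+|C\cap D|$, so by the choice of $\sigma$ each has order at most $|W_i|$. Replace $\sigma_h,\ldots,\sigma_j$ by
$$\sigma_h=\sigma_h',\ \ldots,\ \sigma_j'=\sigma=\sigma_h'',\ \ldots,\ \sigma_j''=\sigma_j,$$
omitting repetitions. The move from $\sigma_{i-1}$ to $\sigma_i$ changes exactly one of the two sequences, and so gives exactly one new term, of order at most $|W_i|$. One of these terms is $\sigma$, of order less than $m$. This contradicts the minimality of $\sum|W_i|$, and proves \ref{linked}.~\bbox

Fix a linked path-decomposition of a non-null digraph $G$. For $1\le i\le r$, {\em step} $i$ is the interval $[i-1,i]$; it either {\em introduces} or {\em removes} a vertex. An interval $[h,j]$ is {\em trivial} if $h=j$.

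A directed path with vertices $v_1,\ldots,v_n$ in order is {\em taut} if $v_iv_j\notin E(G)$ for $j\ge i+2$. A {\em linkage} for a segment $[h,j]$ of level $m$ is a sequence $(R_1,\ldots,R_m)$ of disjoint taut directed paths from $W_h$ to $W_j$ in $G|(W_h\cup\cdots\cup W_j)$. By taking shortcuts we see that every segment has a linkage.

A {\em joint} of the segment is an index $i\in[h,j]$ with $|W_i|=m$. Each $R_l$ meets every bag of the segment, and so has exactly one vertex in $W_i$ when $i$ is a joint. The earlier vertices of $R_l$ lie only in bags before $W_i$, and the later vertices only in bags after $W_i$. Consequently, for joints $i\le i'$, the subpaths between $W_i$ and $W_{i'}$ form a linkage for $[i,i']$. We call $[i,i']$ {\em strong} if the vertex set of each of these subpaths induces a strongly-connected subdigraph.

A {\em parsing} of a non-trivial interval is a rooted ordered tree whose nodes are intervals. The root is the given interval, the leaves are steps, and the children of each internal node divide it into consecutive intervals. Moreover each internal node is designated as one of the following:
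\begin{itemize}
\item a {\em fixed} node, which has at most seven children; or
\item a {\em free} node, which is a segment equipped with a linkage, and whose children are all strong segments between its joints.
\end{itemize}
The children of a free node are analogues of the ``links'' of~\cite{KS}.

\begin{thm}\label{parsing}
For all $k,t$ there exists $d$ with the following property. If $G$ is non-null and has no $t$-ladder, and $(W_0,\ldots,W_r)$ is a linked path-decomposition of $G$ with bags of size at most $k$, then $[0,r]$ has a parsing with all leaves at depth $d$.
\end{thm}
\Proof For a path $R$, let $\lambda(R)$ be the maximum length of a ladder in $G|V(R)$. The {\em weight} of a linkage is the sum of $\lambda(R)$ over its paths; it is at most $kt$.

Consider a non-trivial segment of level $m$, with a linkage of weight $w$. Suppose inductively that there are parsings of height at most $e$ for all non-trivial segments of level greater than $m$, and for all those of level $m$ having a linkage of weight less than $w$. We show that our segment has a parsing of height at most $e+5$. There are at most $(k+1)(kt+1)$ pairs $(m,w)$, so this bounds the height of a parsing of $[0,r]$. Adding fixed nodes with one child then puts all leaves at the same depth.

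Call the interval between two consecutive joints an {\em atom}. It consists of a step, a segment of level $m+1$ (perhaps trivial), and another step. So it has a parsing of height at most $e+1$.

\claim{1}{If $i<i'$ are joints and $[i,i']$ is not strong, then $[i,i']$ has a parsing of height at most $e+2$.}

Let $R$ be a path of the linkage for $[i,i']$ such that $G|V(R)$ is not strongly-connected. Since $R$ is taut, it has an edge $uv$ that is the only edge of $G$, in either direction, between the two components of $R\setminus uv$. Let $R^-$ be the part of $R$ strictly before $u$, and $R^+$ the part strictly after $v$. Every ladder in $G|V(R^+)$ can be preceded by the rung with $(a_1,b_1)=(u,v)$, and every ladder in $G|V(R^-)$ by the rung with $(a_1,b_1)=(v,u)$. Hence each of the four paths $R^-,u,v,R^+$ that is non-null has smaller $\lambda$ than $R$.

Classify the joints in $[i,i']$ by which of these four paths meets their bag. Each non-empty class consists of consecutive joints, and spans a segment with a linkage of weight less than $w$. So $[i,i']$ divides into at most four such segments and at most three atoms. Discarding trivial segments and using a fixed node, this proves (1).

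\medskip
Now start at the first joint of our segment, and repeatedly cut off the shortest non-trivial strong initial segment, for as long as there is one. Each part cut off consists of a trivial or non-strong segment followed by an atom, and so has a parsing of height at most $e+3$. These parts, if there are any, are the children of a free node. What remains is trivial or non-strong. One more fixed node gives height at most $e+5$. This proves \ref{parsing}.~\bbox

\section{Labeled nests}

A {\em $0$-nest} is a graph with one vertex. A {\em $(d+1)$-nest} is a non-null graph with an ordered partition of its vertex set, where the subgraph induced on each part is given the structure of a $d$-nest. These $d$-nests are its {\em terms}. So a $d$-nest amounts to an ordered tree with all leaves at depth $d$, together with a graph on the leaves.

An {\em embedding} of a $d$-nest $A$ in a $d$-nest $A'$ is a map $f:V(A)\to V(A')$ that takes adjacent vertices to adjacent vertices and, if $d>0$, embeds the terms of $A$ in distinct terms of $A'$, in the same order. Throughout this section $t$ is fixed, and {\em all nests are assumed to have no $t$-ladder}.

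\begin{thm}\label{nests}
Let $Q$ be a wqo. For $n\ge1$, let $H_n$ be a $d$-nest and let $l_n:V(H_n)\to Q$. Then there exist $n<m$ and an embedding $f$ of $H_n$ in $H_m$ such that $l_n(v)\le l_m(f(v))$ for all $v\in V(H_n)$.
\end{thm}

For edgeless graphs this follows by iterating Higman's theorem~\cite{Higman}, which says that finite sequences over a wqo form a wqo under subsequence domination. To handle edges we treat ``being adjacent to a given vertex'' as a further label. Such labels need not form a wqo, but they satisfy a descending chain condition. The idea of replacing a wqo by such a condition is that of Noetherian spaces, for which Goubault-Larrecq proved a version of Higman's theorem (see~\cite{GL}). We need a stronger statement, because our labels refer to the nest itself.

A family $\mathcal N$ of subsets of a set $X$ is {\em Noetherian} if there is no infinite sequence $F_1,F_2,\ldots$ in $\mathcal N$ with $F_1\cap\cdots\cap F_n\not\subseteq F_{n+1}$ for all $n$. In that case every non-empty collection of finite intersections of members of $\mathcal N$ has a minimal member. (We count $X$ as the empty intersection.) The union of two Noetherian families is Noetherian, as we see by passing to a subsequence.

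Let $(A_i:i\in I)$ be a family of $d$-nests, and let $\mathcal U$ be an ultrafilter on $I$. ``Almost all $i$'' means all $i$ in some member of $\mathcal U$. A {\em point} is a family $x=(x_i)$ with $x_i\in V(A_i)$, and a {\em selection} is a family $S=(S_i)$ with $S_i\subseteq V(A_i)$. Let $S^*$ be the set of points $x$ with $x_i\in S_i$ for almost all $i$. Then $S^*\subseteq T^*$ if and only if $S_i\subseteq T_i$ for almost all $i$. Intersections of selections are taken coordinatewise.

A {\em $d$-system} consists of $(A_i)$, $\mathcal U$, and a set $\mathcal L$ of selections such that $\{F^*:F\in\mathcal L\}$ is Noetherian. We need three more definitions for a system.
\begin{itemize}
\item A {\em pattern} is a pair $(H,R)$, where $H$ is a nest and $R$ is a finite subset of $V(H)\times\mathcal L$.
\item Let $B$ be $A_j$ or a term of $A_j$. The pattern {\em occurs} in $B$ if there is an embedding $f$ of $H$ in $B$ with $f(v)\notin F_j$ for all $(v,F)\in R$.
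\item If $\tau$ assigns a selection to each vertex of $H$, then $R$ is {\em $\tau$-admissible} if $\tau(v)^*\not\subseteq F^*$ for all $(v,F)\in R$.
\end{itemize}
We shall prove the following statement by induction on $d$.

\medskip\noindent
{\bf P($d$):} {\it For every $d$-system there is a finite set $\mathcal C$ of selections such that, for almost all $i$, there is a map $\tau:V(A_i)\to\mathcal C$ satisfying:
\begin{itemize}
\item $v\in\tau(v)_i$ for all $v\in V(A_i)$; and
\item for every $\tau$-admissible $R$, the pattern $(A_i,R)$ occurs in $A_j$ for almost all $j$.
\end{itemize}}

Roughly, the vertices fall into finitely many kinds, and each vertex can be embedded as a typical vertex of its kind. We first derive two consequences of P($d$).

\begin{thm}\label{noeth}
Assume P($d$), and let $\mathcal N$ be a Noetherian family of subsets of $X$. For $n\ge1$, let $H_n$ be a $d$-nest, let $g_n:V(H_n)\to X$, and let $R_n$ be a finite set of pairs $(v,F)\in V(H_n)\times\mathcal N$ with $g_n(v)\notin F$. Then there exist $n<m$ and an embedding $f$ of $H_n$ in $H_m$ with $g_m(f(v))\notin F$ for all $(v,F)\in R_n$.
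\end{thm}
\Proof Take a non-principal ultrafilter on the positive integers. For $F\in\mathcal N$, let $\hat F$ be the selection $(g_n^{-1}(F):n\ge1)$. With these selections the nests $H_n$ form a $d$-system; let $\mathcal C$ be as in P($d$). For $C\in\mathcal C$, let $D(C)$ be a minimal finite intersection of members of $\mathcal N$ such that $g_n(C_n)\subseteq D(C)$ for almost all $n$. Choose $n$ such that this inclusion holds for all $C\in\mathcal C$, and such that $\tau$ exists for $H_n$.

If $(v,F)\in R_n$, then $g_n(v)\in D(\tau(v))\setminus F$. The minimality of $D(\tau(v))$ therefore gives $\tau(v)^*\not\subseteq\hat F^*$. So $\{(v,\hat F):(v,F)\in R_n\}$ is $\tau$-admissible, and the corresponding pattern occurs in $H_m$ for some $m>n$. This proves \ref{noeth}.~\bbox

In a $(d+1)$-system, a {\em range} is a family $J=(J_i)$, where $J_i$ is a set of consecutive terms of $A_i$, possibly empty. Let $\Pi(J)$ be the set of patterns $(H,R)$, with $H$ a $d$-nest, that occur in some member of $J_j$ for almost all $j$. If $\mathcal C$ is a set of selections, a term $B\in J_i$ is {\em $\mathcal C$-covered} if there is a map $\tau:V(B)\to\mathcal C$ such that $v\in\tau(v)_i$ for all $v$, and $(B,R)\in\Pi(J)$ for every $\tau$-admissible $R$.

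\begin{thm}\label{covered}
Assume P($d$). For every range $J$ of a $(d+1)$-system, there is a finite set $\mathcal C$ of selections such that for almost all $i$, every member of $J_i$ is $\mathcal C$-covered.
\end{thm}
\Proof Suppose not. Let $I'=\{(i,B):i\in I,\ B\in J_i\}$. For finite $\mathcal C$, let $Y(\mathcal C)$ be the set of $(i,B)\in I'$ such that $B$ is not $\mathcal C$-covered. The projection of $Y(\mathcal C)$ to $I$ belongs to $\mathcal U$, and $Y(\mathcal C_1\cup\mathcal C_2)\subseteq Y(\mathcal C_1)\cap Y(\mathcal C_2)$. Hence there is an ultrafilter $\mathcal U'$ on $I'$ containing every $Y(\mathcal C)$ and the preimage of every member of $\mathcal U$. Every member of $\mathcal U'$ projects to a member of $\mathcal U$.

Take $B$ as the nest with index $(i,B)$. For a selection $F$ of the given system, define $F'$ by $F'_{(i,B)}=F_i\cap V(B)$. The map $F\mapsto F'$ preserves intersections and almost-everywhere inclusions. So $\mathcal U'$ and $\{F':F\in\mathcal L\}$ give a $d$-system; let $\mathcal C'$ be as in P($d$).

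For $C\in\mathcal C'$, choose a finite intersection $D=D(C)$ of members of $\mathcal L$ with $C^*\subseteq(D')^*$ and, subject to that, with $D^*$ minimal. Let $\mathcal C=\{D(C):C\in\mathcal C'\}$. Since $Y(\mathcal C)\in\mathcal U'$, we can choose $(i,B)\in Y(\mathcal C)$ such that $C_{(i,B)}\subseteq D(C)_i$ for all $C\in\mathcal C'$, and such that there is a map $\tau':V(B)\to\mathcal C'$ as in P($d$).

Let $\tau(v)=D(\tau'(v))$; then $v\in\tau(v)_i$. Let $R$ be $\tau$-admissible. For $(v,F)\in R$ we have $\tau(v)^*\not\subseteq F^*$, and so $\tau'(v)^*\not\subseteq(F')^*$ by minimality. Hence $(B,R)$ occurs in $B'$ for $\mathcal U'$-almost all $(j,B')$, and so $(B,R)\in\Pi(J)$. Thus $B$ is $\mathcal C$-covered, a contradiction. This proves \ref{covered}.~\bbox

\begin{thm}\label{typical}
P($d$) holds for all $d\ge0$.
\end{thm}
\Proof For $d=0$, let $\mathcal C$ consist of the selection $(V(A_i):i\in I)$. If $(v,F)$ belongs to an admissible set, then $F_j=\emptyset$ for almost all $j$, as required. Now assume P($d$), and take a $(d+1)$-system.

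Points $x,y$ are {\em adjacent} if $x_i,y_i$ are adjacent for almost all $i$. For a point $a$, let $\overline N(a)$ be the selection whose $i$th set consists of the vertices of $A_i$ not adjacent to $a_i$. Thus $\overline N(a)^*$ is the set of points not adjacent to $a$. These sets form a Noetherian family. For otherwise there are points $a^1,b^1,a^2,b^2,\ldots$ such that $b^n$ is adjacent to $a^n$ and to none of $a^1,\ldots,a^{n-1}$, and then almost all $A_i$ have a $t$-ladder. Enlarging $\mathcal L$ only strengthens the conclusion, so we may assume that $\mathcal L$ contains every $\overline N(a)$.

\claim{1}{There are no ranges $J^1,J^2,\ldots$ with $\Pi(J^1)\supsetneq\Pi(J^2)\supsetneq\cdots$.}

Suppose there are, and choose $(H_n,R_n)\in\Pi(J^n)\setminus\Pi(J^{n+1})$. The occurrences of this pattern in $J^n_j$, for almost all $j$, define a map $g_n$ from $V(H_n)$ to the set of points, with $g_n(v)\notin F^*$ for all $(v,F)\in R_n$. By \ref{noeth} there exist $n<m$ and an embedding $f$ of $H_n$ in $H_m$ with $g_m(f(v))\notin F^*$ for all $(v,F)\in R_n$. Composing $f$ with the occurrences of $(H_m,R_m)$ shows that $(H_n,R_n)\in\Pi(J^m)\subseteq\Pi(J^{n+1})$, a contradiction. This proves (1).

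\medskip
A range $J$ is {\em thin} if $|J_j|\le1$ for all $j$. It is {\em rich} if for every finite sequence $\pi_1,\ldots,\pi_q$ of members of $\Pi(J)$, and for almost all $j$, these patterns occur in $q$ distinct members of $J_j$ in this order.

\claim{2}{Every range can be divided into finitely many consecutive ranges, each thin or rich.}

By (1) we may use induction on $\Pi(J)$. Suppose that $\pi_1,\ldots,\pi_q$ show that $J$ is not rich. Scan $J_j$ from the left for the first term in which $\pi_1$ occurs, then for the next in which $\pi_2$ occurs, and so on. For almost all $j$ the scan fails before finding $\pi_q$. So $J$ divides into ranges $J^1,T^1,J^2,\ldots,T^{q-1},J^q$, where each $T^a$ is thin, and for almost all $j$ the pattern $\pi_a$ occurs in no member of $J^a_j$. Then $\Pi(J^a)\subsetneq\Pi(J)$, and the inductive hypothesis applies to each $J^a$. This proves (2).

\claim{3}{Let $J$ be rich and $\pi\in\Pi(J)$. For almost all $j$, let $J'_j$ consist of the members of $J_j$ after the first in which $\pi$ occurs. Then $J'$ is rich and $\Pi(J')=\Pi(J)$.}

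This follows by applying the richness of $J$ to the sequences $\pi,\pi_1,\ldots,\pi_q$.

\medskip
Divide the range of all terms into thin or rich ranges $J^1,\ldots,J^r$. Apply \ref{covered} to each, and let $\mathcal C$ be the union of the resulting finite sets. Call an ordered pair $(C,C')$ of members of $\mathcal C$ {\em joined} if for almost all $i$ there is an edge of $A_i$ between $C_i$ and $C'_i$. For each joined pair, fix a point $p(C,C')\in(C')^*$ adjacent to some point of $C^*$. Almost all $i$ have the following properties:
\begin{itemize}
\item for each $a$, every member of $J^a_i$ is $\mathcal C$-covered with respect to $J^a$; and
\item for $C,C'\in\mathcal C$, if $A_i$ has an edge between $C_i$ and $C'_i$, then $(C,C')$ is joined.
\end{itemize}
Fix such an $i$. Let $\tau:V(A_i)\to\mathcal C$ be the union of the maps that cover the terms of $A_i$, and let $R$ be $\tau$-admissible. We embed the terms of $A_i$ from left to right, each simultaneously in $A_j$ for almost all $j$. So each vertex $u$ that has been treated has as its image a point $f(u)$.

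Let $B\in J^a_i$ be the next term. Let $R_B$ consist of the following pairs, for all $v\in V(B)$:
\begin{itemize}
\item the pairs $(v,F)\in R$;
\item $(v,\overline N(p(\tau(v),\tau(w))))$, for each neighbor $w$ of $v$ in a later term; and
\item $(v,\overline N(f(u)))$, for each neighbor $u$ of $v$ in an earlier term.
\end{itemize}
We check that $R_B$ is $\tau$-admissible. For pairs of the second kind, the edge $vw$ shows that $(\tau(v),\tau(w))$ is joined, and $p(\tau(v),\tau(w))$ is adjacent to a point of $\tau(v)^*$. For pairs of the third kind, when $u$ was treated we made $f(u)$ adjacent to $p(\tau(u),\tau(v))$, which is a point of $\tau(v)^*$.

Hence $(B,R_B)\in\Pi(J^a)$. If $J^a$ is thin, then $B$ is the only member of $J^a_i$, and we use an occurrence in the only member of $J^a_j$. If $J^a$ is rich, we use an occurrence in the first possible member of $J^a_j$ after those already used. By repeated application of (3), this exists for almost all $j$.

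The process ends after finitely many terms. The pairs of the third kind ensure that edges between different terms are preserved. So $(A_i,R)$ occurs in $A_j$ for almost all $j$. This proves \ref{typical}.~\bbox

\noindent{\bf Proof of \ref{nests}.\ \ } For $q\in Q$, let $F_q=\{x\in Q:q\not\le x\}$. If $F_{q_1}\cap\cdots\cap F_{q_n}\not\subseteq F_{q_{n+1}}$, then $q_i\not\le q_{n+1}$ for all $i\le n$. Since $Q$ is a wqo, the sets $F_q$ therefore form a Noetherian family. By \ref{typical} we may apply \ref{noeth}, with $g_n=l_n$ and $R_n=\{(v,F_{l_n(v)}):v\in V(H_n)\}$. This proves \ref{nests}.~\bbox

\section{Labeled minors, and the main proof}

For a quasi-order $Q$, a {\em $Q$-labeled digraph} is a digraph $G$ with a map $l:V(G)\to Q$. A model of $(G,l)$ in $(G',l')$ is required also to satisfy $l(v)\le l'(c(v))$ for all $v$. A class of digraphs is {\em good} if, for every wqo $Q$, its $Q$-labeled members form a wqo under the existence of a model.

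\begin{thm}\label{bounded}
For all $k,t$, the class of digraphs with no $t$-ladder and with a path-decomposition with bags of size at most $k$ is good.
\end{thm}
\Proof Let $G$ be a $Q$-labeled member of the class; we may assume it is non-null. Choose a linked path-decomposition $(W_0,\ldots,W_r)$ and a parsing, as in \ref{linked} and \ref{parsing}. Color the vertices with $k$ colors, greedily as they are introduced, so that the vertices in each bag have distinct colors. The {\em color} of a step is that of the vertex it introduces or removes. Thus a vertex of color $x$ in $W_i$ also lies in a later bag $W_j$ if and only if none of the steps $i+1,\ldots,j$ has color $x$.

We give each node of the parsing a {\em type}, which records whether it is fixed, free or a leaf, and the following:
\begin{itemize}
\item for a fixed node, its number of children; and for a child of a fixed node, its position among the children;
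\item for a free node with linkage $(R_1,\ldots,R_m)$, and also for each child of that node, the number $m$ and, for each $l$, the colors of the vertices of $R_l$ in its first and last bags;
\item for a step $i$, its color, whether it introduces or removes, and the set of colors in $W_i$; and
\item for a step $i$ that introduces $v$, the set of colors of the in-neighbors of $v$ in $W_i$, and the same for out-neighbors.
\end{itemize}
The number of types is bounded in terms of $k$.

Make the parsing into a $d$-nest whose vertices are the steps, two steps being adjacent if they introduce adjacent vertices. Its graph is the underlying graph of $G$ with some isolated vertices added, and so has no $t$-ladder. Label each step with the list of types along the path from the root to that step, and, if it introduces $v$, also with $l(v)$. Compare lists by equality. These labels lie in a wqo.

By \ref{nests}, every infinite sequence of $Q$-labeled members of the class has a member $G$ and a later member $G'$ such that there is an embedding $f$ between their labeled nests. Let $(W'_0,\ldots,W'_{r'})$ be the path-decomposition of $G'$. The map $f$ is increasing on steps. It extends to all nodes, preserving types, the parent relation and the order of siblings. We shall construct a model of $G$ in $G'$.

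Call an interval $[p,q]$ of $G'$ {\em neutral} if $W'_p$ and $W'_q$ have the same set of colors, and for these colors $x$ there are pairwise disjoint sets $K_x\subseteq W'_p\cup\cdots\cup W'_q$, such that $G'|K_x$ is strongly-connected and $K_x$ contains the vertices of color $x$ in $W'_p$ and $W'_q$. Then $K_x$ contains no other vertex of these two bags. Trivial intervals are neutral. If $[p,q]$ and $[q,q']$ are neutral then so is $[p,q']$, since sets from the two intervals can meet only in $W'_q$.

\claim{1}{Let a node of $G$ consist of the steps $s,\ldots,s'$, and let its image be $[p,q]$. Then $[p,f(s)-1]$, $[f(s'),q]$, and the intervals $[f(i),f(i+1)-1]$ for $s\le i<s'$ are all neutral.}

This is trivial for a leaf, and we use induction up the tree. The images of the children leave {\em gaps} in $[p,q]$: one before the first image, one between each consecutive two, and one after the last. By concatenation, it is enough to show that the gaps are neutral.

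If the node is fixed, its children correspond bijectively to those of its image, and the gaps are trivial. Suppose it is free, and let $(R'_1,\ldots,R'_m)$ be the linkage of its image. Each gap is a concatenation of strong segments. So the part of each $R'_l$ within a gap induces a strongly-connected subdigraph. Its two ends have the same color. Indeed, since types are preserved, both have the color of the vertex of $R_l$ at the joint of $G$ that corresponds to the gap. This proves (1).

\medskip
Apply (1) to the root. For $1\le i<r$ and each color $x$ in $W_i$, let $K(i,x)$ be the set of color $x$ for the neutral interval $[f(i),f(i+1)-1]$. (The bags $W_i$ and $W'_{f(i)}$ have the same colors.) If $v\in V(G)$ has color $x$ and is introduced at step $s$, let
$$\phi(v)=\bigcup_{i:\,v\in W_i}K(i,x),$$
and let $c(v)$ be the vertex introduced at step $f(s)$. Then $c(v)\in K(s,x)\subseteq\phi(v)$, and $l(v)\le l'(c(v))$.

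\claim{2}{The sets $\phi(v)$ are pairwise disjoint and induce strongly-connected subdigraphs.}

If $v\in W_i\cap W_{i+1}$ has color $x$, then step $f(i+1)$ does not have color $x$, and so $K(i,x)$ meets $K(i+1,x)$. Hence $G'|\phi(v)$ is strongly-connected.

Now let $z\in K(i,x)\cap K(j,y)$, where $i<j$. Then $z$ lies in all bags from $W'_{f(i+1)-1}$ to $W'_{f(j)}$. The first of these shows that $z$ has color $x$, and the last that it has color $y$. So $x=y$, and none of the steps $f(i+1),\ldots,f(j)$ has color $x$. Consequently none of the steps $i+1,\ldots,j$ has color $x$, and $W_i,W_j$ have the same vertex of color $x$. This proves (2).

\claim{3}{For each edge $uv$ of $G$, there is an edge from $\phi(u)$ to $c(v)$.}

Suppose first that $v$ is introduced after $u$, at step $s$. Then $u\in W_s$, by the definition of a path-decomposition. Since steps $s$ and $f(s)$ have the same type, $c(v)$ has an in-neighbor in $W'_{f(s)}$ with the color of $u$. This vertex lies in $\phi(u)$.

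Now suppose that $u$ is introduced after $v$, at step $s$. If $c(v)\in W'_{f(s)}$, then no step of $G'$ after the introduction of $c(v)$, up to step $f(s)$, has the color of $v$. It follows that $v\in W_s$, and the type of step $s$ shows that $c(u)c(v)\in E(G')$. If $c(v)\notin W'_{f(s)}$, then all bags containing $c(v)$ precede all those containing $c(u)$, and so $c(v)c(u)\notin E(G')$. But $c(u)$ and $c(v)$ are adjacent, because $f$ is an embedding of nests. So again $c(u)c(v)\in E(G')$. This proves (3).

\medskip
From (2) and (3), we have a model. This proves \ref{bounded}.~\bbox

\noindent{\bf Proof of \ref{main1}.\ \ } Let $G_1,G_2,\ldots$ have no $t$-ladder, and let $n=|V(G_1)|$. By \ref{knot} we may assume that none of $G_2,G_3,\ldots$ has an $n$-knot. The result then follows from \ref{width} and \ref{bounded}. This proves \ref{main1}.~\bbox

Having the labels at the centers lets us pass to larger classes.

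\begin{thm}\label{closure}
Let $\mathcal A$ be a good class closed under taking induced subdigraphs, and let $p\ge1$. Then the following classes are good:
\begin{itemize}
\item the digraphs that can be turned into a member of $\mathcal A$ by deleting at most $p$ vertices; and
\item the digraphs with all blocks in $\mathcal A$ and with no induced path on $p$ vertices.
\end{itemize}
\end{thm}
\Proof For the first, it is enough to consider a sequence of labeled digraphs $G_i$ with vertices $z_i$ such that $G_i\setminus z_i\in\mathcal A$, and then iterate. We may assume that the labels of the $z_i$ are non-decreasing. Add to the label of each other vertex $v$ a record of which of $vz_i$ and $z_iv$ are edges, compared by equality. A model of $G_i\setminus z_i$ in $G_j\setminus z_j$ with $i<j$ then extends by setting $\phi(z_i)=\{z_j\}$.

For the second, by Higman's theorem it suffices to treat connected digraphs. Choose a root in each. Every vertex has distance less than $p$ from the root, so it is enough to prove the following by induction on $h$: the rooted connected $Q$-labeled digraphs with all blocks in $\mathcal A$, and with all vertices at distance at most $h$ from the root, form a wqo under models in which the center for the root is the root. This is clear for $h=0$.

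Let $G$ be such a digraph with root $r$, and let $B$ be a block containing $r$. For $x\in V(B)\setminus\{r\}$, let $G_x$ be the component of $G\setminus(V(B)\setminus\{x\})$ containing $x$, rooted at $x$. The inductive hypothesis applies to $G_x$. Label each such $x$ by the rooted labeled digraph $G_x$, and label $r$ by a new symbol comparable only with itself. Since $\mathcal A$ is good, the blocks labeled in this way form a wqo. Encode $G$ by $l(r)$ and the list of its labeled blocks containing $r$. By Higman's theorem these codes form a wqo.

If the code of $G$ is at most that of $G'$, we obtain models of the blocks at $r$ in distinct blocks at the root $r'$ of $G'$, each with $c(r)=r'$. We also obtain a rooted model of each $G_x$ in $G'_{c(x)}$. Take the union of all these models. Sets from different models can meet only in a common center, and then they represent the same vertex of $G$. So the union is the required model. This proves \ref{closure}.~\bbox

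\begin{thm}\label{positive}
In \ref{main2}, statement 3 implies statement 2.
\end{thm}
\Proof Let $G_1,G_2,\ldots\in\mathcal D(\mathcal F)$, and let $n=|V(G_1)|$. By \ref{knot} we may assume that none of $G_2,G_3,\ldots$ has an $n$-knot. Let $\mathcal A_d$ be the class of digraphs in $\mathcal D(\mathcal G(t,d))$ with no $n$-knot and no induced path on $t$ vertices. Then $\mathcal A_0$ is good by \ref{width} and \ref{bounded}, and by \ref{closure} and induction so is every $\mathcal A_d$. Since $G_2,G_3,\ldots\in\mathcal A_t$, this proves \ref{positive}.~\bbox

\section{Counter-examples}

We now give two reasons for which $\mathcal D(\mathcal F)$ can fail to be a wqo.

\begin{thm}\label{paths}
If $\mathcal F$ is hereditary and its members contain arbitrarily long induced paths, then $\mathcal D(\mathcal F)$ is not a wqo under minor containment.
\end{thm}
\Proof For $n\ge4$, orient the $n$-vertex path so that the vertices with in-degree and out-degree one are exactly the second and the second-last. These digraphs are acyclic, so their minors are subdigraphs. The distance between the two special vertices shows that none is a subdigraph of another. This proves \ref{paths}.~\bbox

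A {\em biclique of size $s$} is a subgraph isomorphic to $K_{s,s}$, not necessarily induced. For $p\ge3$ and $N\ge2$, a {\em $(p,N)$-brace} in a graph consists of:
\begin{itemize}
\item an $N$-ladder $a_1b_1,\ldots,a_Nb_N$;
\item a biclique $B$ of size at least $2N(p+10)$; and
\item $2N$ pairwise disjoint paths, each with at most $p$ vertices, starting at $a_1,b_1,\ldots,a_N,b_N$ respectively and ending in $V(B)$.
\end{itemize}

\begin{thm}\label{braces}
Let $\mathcal F$ be hereditary and $p\ge3$. If for every $N\ge2$ some member of $\mathcal F$ has a $(p,N)$-brace, then $\mathcal D(\mathcal F)$ is not a wqo under minor containment.
\end{thm}
\Proof Let $q=p+10$, and take a $(p,N)$-brace in a member of $\mathcal F$. Extend its paths along edges of $B$, keeping them disjoint, until each has exactly $q$ vertices. Call the resulting paths {\em units}, and let $X_i$ and $Y_i$ be the units starting at $a_i$ and $b_i$. Each unit meets both sides of $B$, so there is an edge between every two units. If a unit has vertices $v_1,\ldots,v_q$ in order, then $v_{q-2j-1}$ is adjacent to $v_q$ for $j=1,2,3,4$.

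Give $X_1$ type 1, $X_N$ type 2, the other $X_i$ type 3, and every $Y_i$ type 4. Order the units as
$$X_1,\ X_2,\ Y_1,\ X_3,\ Y_2,\ \ldots,\ X_N,\ Y_{N-1},\ Y_N;$$
thus $X_i$ precedes $Y_j$ if and only if $i\le j+1$. Make the subgraph induced on the union of the units into a digraph $D_N\in\mathcal D(\mathcal F)$ as follows.
\begin{itemize}
\item Each edge $v_iv_{i+1}$ of a unit becomes a digon.
\item In a unit of type $j$, the chord $v_{q-2j-1}v_q$ is directed towards $v_q$. All other chords of the unit are directed towards their earlier end.
\item Each edge between different units is directed from the earlier unit to the later.
\end{itemize}
The strong components of $D_N$ are the subdigraphs induced on the units.

Suppose that $D_n$ is a minor of $D_m$, where $2\le n<m$. Each vertex of $D_n$ is represented by a strongly-connected subdigraph of $D_m$. The $q$ disjoint subdigraphs representing a unit lie in one strong component of $D_m$, which has only $q$ vertices. So each is a single vertex, and $D_n$ is embedded as a subdigraph, with each unit mapped onto a unit.

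Digons are mapped to digons, so the order of the vertices along a unit is preserved or reversed. It is not reversed, because each unit has at least three backward chords and only one forward chord. The forward chord now shows that types are preserved. Since every two units are joined by an edge, the order of the units is preserved too.

Let $X_i$ and $Y_i$ be mapped to $X_{\alpha(i)}$ and $Y_{\beta(i)}$. Then $\alpha(1)=1$ and $\alpha(n)=m$. The edge between $a_i$ and $b_i$ is mapped to an edge between $a_{\alpha(i)}$ and $b_{\beta(i)}$, so $\beta(i)\le\alpha(i)$ by the definition of a ladder. For $i<n$, the unit $X_{i+1}$ precedes $Y_i$, and so
$$\alpha(i+1)\le\beta(i)+1\le\alpha(i)+1.$$
Hence $m=\alpha(n)\le n$, a contradiction. This proves \ref{braces}.~\bbox

\noindent{\bf Proof of \ref{main3}.\ \ } Both ``if'' statements follow from \ref{main1}. For the converses, by \ref{braces} it suffices to find a $(3,N)$-brace in a member of $\mathcal F$ for every $N$.

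In the first case, take a member with a $3N$-ladder. Each rung meets at most two others, so some $N$ rungs are pairwise disjoint. Adding many vertices adjacent to all others produces a brace.

In the second case, $\mathcal F$ contains arbitrarily large graphs consisting of two cliques joined by a perfect matching. Take $B$ to span the first clique, and take $N$ edges of the matching as rungs. Their ends in the second clique can be joined to $B$ by disjoint three-vertex paths, using $N$ further edges of the matching. This proves \ref{main3}.~\bbox

\section{Graphs without braces}

It remains to show that these are the only counter-examples. In this section all graphs are undirected. Fix $p\ge3$ and $N\ge2$, and let
$$t_0=N(2pN+1),\qquad s=t_0+2N(p+10).$$
Throughout, $G$ is a graph with no induced path on $p$ vertices and no $(p,N)$-brace. In particular, a shortest path within any induced subgraph has fewer than $p$ vertices.

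\begin{thm}\label{mainblock}
Let $B$ be a biclique of size $s$ in $G$. For $Z\subseteq V(G)$ with $|Z|\le t_0$, let $M(Z)$ be the block of $G\setminus Z$ that includes $B\setminus Z$. Then for some such $Z$, the graph $M(Z)$ has no $t_0$-ladder.
\end{thm}
\Proof Suppose not. An {\em ear} for an edge $ab$ is the union of two disjoint paths from $a$ and $b$ to $V(B)$, each with at most $p$ vertices. Since $M(Z)$ is $2$-connected, every edge of $M(Z)$ has an ear within $M(Z)$. Since there is no brace, there is no $N$-ladder whose rungs have pairwise disjoint ears.

\claim{1}{Let $|Z|\le t_0-(2pN+1)$. Then there are an edge $ab$ of $M(Z)$, an ear $E$ for it in $M(Z)$, and a set $Z'\supseteq Z\cup V(E)$ with $|Z'|\le|Z|+2pN+1$, such that $a$ has no neighbor in $M(Z')$.}

Take a $t_0$-ladder in $M(Z)$, and a maximal collection of pairwise disjoint ears in $M(Z)$ for its rungs. There are fewer than $N$ of them, so the union $Y$ of their vertex sets has size at most $2p(N-1)$. Each vertex is in at most two rungs, and $t_0>2|Y|$, so some rung is disjoint from $Y$. By maximality, this rung is not an edge of $M(Z\cup Y)$. Call it $ab$, naming its ends so that $a\notin V(M(Z\cup Y))$. Then $a$ has at most one neighbor in the block $M(Z\cup Y)$. Let $E$ be an ear for $ab$ in $M(Z)$, and let $Z'$ consist of $Z\cup Y\cup V(E)$ and this neighbor, if there is one. This proves (1).

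\medskip
Apply (1) $N$ times, starting from $Z=\emptyset$. Since $M(Z)$ decreases as $Z$ grows, we obtain edges $a_1b_1,\ldots,a_Nb_N$ with pairwise disjoint ears, such that $a_i$ is not adjacent to $b_j$ for $i<j$. This is a contradiction, and proves \ref{mainblock}.~\bbox

For $C\subseteq V(G)$, let $\partial C$ be the set of vertices outside $C$ with a neighbor in $C$. A {\em $K$-piece} is a non-empty set $C$ such that $G|C$ is connected and $|\partial C|\le K$.

\begin{thm}\label{chains}
The length of every chain $C_1\supsetneq C_2\supsetneq\cdots$ of $K$-pieces is bounded in terms of $K$ and $p$.
\end{thm}
\Proof If $i<j$ then $\partial C_j$ meets $C_i$, so the sets $\partial C_i$ are distinct. The sunflower lemma~\cite{ER} says that every sufficiently large family of sets of size at most $K$ has $p+1$ members whose pairwise intersections are all equal. So if the chain is long, we may pass to a subsequence and assume this of $\partial C_1,\ldots,\partial C_{p+1}$. The common intersection is included in $\partial C_1$, and so the $p$ sets $C_1\cap\partial C_i$ $(2\le i\le p+1)$ are pairwise disjoint. A shortest path in $G|C_1$ from $C_1\setminus C_2$ to $C_{p+1}$ meets them all, which is impossible. This proves \ref{chains}.~\bbox

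We need the following theorem of Galvin, Rival and Sands~\cite{GRS} (see also~\cite{ALR}).

\begin{thm}\label{grs}
For all $p,s'$ there exists $L$ such that every graph containing a path on $L$ vertices has an induced path on $p$ vertices or a biclique of size $s'$.
\end{thm}

The next proof follows the usual recursion for building a tree-decomposition: we split the boundary of a piece if we can, and otherwise use it to locate a highly connected part of the graph.

\begin{thm}\label{structure}
There exist $t,d$, depending only on $p$ and $N$, such that $G\in\mathcal G(t,d)$.
\end{thm}
\Proof Choose $s'$ such that every coloring of the edges of $K_{s',s'}$ with $p^2$ colors has a monochromatic $K_{s,s}$. Choose $L\ge s$ as in \ref{grs}, and let $k=pL$, $K=2k+1$ and $t=k+1$. The {\em height} of a $K$-piece $C$ is the maximum length of a strictly decreasing chain of $K$-pieces starting with $C$.

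We prove by induction on $h$ that $G|C\in\mathcal G(t,2h)$ for every $K$-piece $C$ of height $h$. This suffices, because the vertex set of each component of $G$ is a $K$-piece, and heights are bounded by \ref{chains}. Let $W=\partial C$, and choose $v\in C$.

\claim{1}{We may assume that for every $S\subseteq V(G)$ with $|S|\le k$, some component of $G\setminus S$ contains at least $K-|S|$ vertices of $W$.}

Suppose that this fails for $S$. Let $C'$ be the vertex set of a component of $G|(C\setminus(S\cup\{v\}))$. Every vertex of $\partial C'$ is in $S\cup\{v\}$, or is a vertex of $W$ in the component of $G\setminus S$ including $C'$. So $|\partial C'|\le|S|+1+(K-|S|-1)=K$, and $C'$ is a $K$-piece of smaller height. By induction, deleting $S\cup\{v\}$ from $G|C$ leaves a graph with all blocks in $\mathcal G(t,2h-2)$, as required. This proves (1).

\medskip
The component in (1) contains more than half of $W$, and so is unique; call it $\beta(S)$. It follows that $\beta(S')\subseteq\beta(S)$ when $S\subseteq S'$. At most $|S|$ vertices of $W$ lie outside $\beta(S)$.

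\claim{2}{There is a biclique $B$ of size $s$ such that $B\setminus S$ is included in $\beta(S)$ whenever $|S|\le t_0+1$.}

We construct disjoint paths $P_1,\ldots,P_L$, each with fewer than $p$ vertices and meeting $W$. Writing $T_i=V(P_1\cup\cdots\cup P_i)$ and $T_0=\emptyset$, we shall have $P_i\subseteq\beta(T_{i-1})$; note that $|T_i|\le k$. Let $P_1$ be a vertex of $W$ in $\beta(\emptyset)$. Given $P_i$, the graph $\beta(T_i)$ is a component of $\beta(T_{i-1})\setminus V(P_i)$, and so has a vertex with a neighbor in $P_i$. Let $P_{i+1}$ be a shortest path in $\beta(T_i)$ from this vertex to $W$.

Form a graph on $\{1,\ldots,L\}$, joining $i$ and $j$ if there is an edge between $P_i$ and $P_j$. It contains a path on $L$ vertices. It has no induced path on $p$ vertices, since that would give an induced path of $G$ at least as long. By \ref{grs} it has a biclique of size $s'$. Color each edge $ij$ of this biclique by the positions, in $P_i$ and $P_j$, of the ends of an edge between them. A monochromatic $K_{s,s}$ gives a biclique $B$ of size $s$ in $G$, whose $2s$ vertices lie in distinct paths $P_i$.

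If $|S|\le t_0+1$, then $B\setminus S$ is connected. The component of $G\setminus S$ including it includes at least $2s-|S|>|S|$ of the paths $P_i$, and so contains more than $|S|$ vertices of $W$. Hence it is $\beta(S)$. This proves (2).

\medskip
Apply \ref{mainblock} to $B$, obtaining $Z$. Since $|Z\cup\{v\}|\le t$, it suffices to show that every block $H$ of $G|(C\setminus(Z\cup\{v\}))$ belongs to $\mathcal G(t,2h-1)$. This is clear if $H$ has one vertex, or if $H\subseteq M(Z)$, because then $H$ has no $t$-ladder.

Otherwise $H$ is included in a block of $G\setminus Z$ different from $M(Z)$. So there is a set $X$ of at most one vertex such that the connected graphs $H\setminus X$ and $M(Z)\setminus X$ lie in different components of $G\setminus S$, where $S=Z\cup X$. By (2), the component including $H\setminus X$ is not $\beta(S)$, and so contains at most $|S|$ vertices of $W$.

Let $C'$ be the vertex set of the component of $G|(C\setminus(S\cup\{v\}))$ including $H\setminus X$. As in (1), $|\partial C'|\le2|S|+1\le K$, so $C'$ is a $K$-piece of smaller height. By induction $H\setminus X\in\mathcal G(t,2h-2)$, and hence $H\in\mathcal G(t,2h-1)$. This proves \ref{structure}.~\bbox

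\noindent{\bf Proof of \ref{main2}.\ \ } Statement 3 implies statement 2 by \ref{positive}, and statement 2 implies statement 1 since centered minors are minors. Assume statement 1. By \ref{paths} there exists $p\ge3$ such that no member of $\mathcal F$ has an induced path on $p$ vertices. By \ref{braces} there exists $N\ge2$ such that no member has a $(p,N)$-brace. By \ref{structure}, $\mathcal F\subseteq\mathcal G(t,d)$ for some $t,d$. Then statement 3 holds with $\max(t,d,p)$ in place of $t$. This proves \ref{main2}.~\bbox

We leave two related questions open. Statement 3 of \ref{main2} is sufficient for $\mathcal D(\mathcal F)$ to be a wqo under butterfly minors, but we have not shown it to be necessary, since the proof of \ref{braces} does not apply to that relation. Also, the digraphs in \ref{braces} contain digons, so there may be further classes $\mathcal F$ for which the digon-free members of $\mathcal D(\mathcal F)$ form a wqo.

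\begin{thebibliography}{99}
\bibitem{ALR} A. Atminas, V. V. Lozin and I. Razgon, ``Linear time algorithm for computing a small biclique in graphs without long induced paths'', {\em Proc. SWAT 2012}, 142--152.
\bibitem{BPP} F. Barbero, C. Paul and M. Pilipczuk, ``Strong immersion is a well-quasi-ordering for semi-complete digraphs'', arXiv:1707.03563.
\bibitem{BHR} B. Bre\v{s}ar, M. A. Henning and D. F. Rall, ``Total dominating sequences in graphs'', arXiv:1601.07525.
\bibitem{Erde} J. Erde, ``Directed path-decompositions'', arXiv:1711.00718.
\bibitem{ER} P. Erd\H{o}s and R. Rado, ``Intersection theorems for systems of sets'', {\em J. London Math. Soc.} 35 (1960), 85--90.
\bibitem{FPST} G. Fabia\'nski, M. Pilipczuk, S. Siebertz and S. Toru\'nczyk, ``Progressive algorithms for domination and independence'', arXiv:1811.06799.
\bibitem{FS} A. Fradkin and P. Seymour, ``Tournament pathwidth and topological containment'', {\em J. Combin. Theory Ser. B} 103 (2013), 374--384.
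\bibitem{GRS} F. Galvin, I. Rival and B. Sands, ``A Ramsey-type theorem for traceable graphs'', {\em J. Combin. Theory Ser. B} 33 (1982), 7--16.
\bibitem{GL} J. Goubault-Larrecq, {\em Non-Hausdorff Topology and Domain Theory}, Cambridge University Press, 2013.
\bibitem{Higman} G. Higman, ``Ordering by divisibility in abstract algebras'', {\em Proc. London Math. Soc.} (3) 2 (1952), 326--336.
\bibitem{HJMSW} T. Huynh, G. Joret, P. Micek, M. T. Seweryn and P. Wollan, ``Excluding a ladder'', arXiv:2002.00496.
\bibitem{JRST} T. Johnson, N. Robertson, P. Seymour and R. Thomas, ``Directed tree-width'', {\em J. Combin. Theory Ser. B} 82 (2001), 138--154.
\bibitem{KS} I. Kim and P. Seymour, ``Tournament minors'', {\em J. Combin. Theory Ser. B} 112 (2015), 138--153; arXiv:1206.3135.
\bibitem{KKT} K. Kitsunai, Y. Kobayashi and H. Tamaki, ``On the pathwidth of almost semicomplete digraphs'', arXiv:1507.01934.
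\bibitem{LM} C.-H. Liu and I. Muzi, ``Well-quasi-ordering digraphs with no long alternating paths by the strong immersion relation'', arXiv:2007.15822.
\end{thebibliography}

\end{document}
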